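\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[The Summands of a Polynomial Ring]{A Short Proof of Symonds' Bounds for the Summands of a Polynomial Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a finite group acts linearly on a polynomial ring, the summands isomorphic to a given indecomposable module $M$ are counted by a graded module over the invariants. Symonds bounded its dimension and depth in terms of the vertex and source of $M$. We give a short proof, valid over any field, from Higman's criterion, the Mackey formula and basic commutative algebra.
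\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be a field of characteristic $p$, let $G$ be a finite group and let $V$ be a finite dimensional $kG$-module. Each homogeneous piece of the polynomial ring $k[V]$ is a sum of indecomposable $kG$-modules, and one would like to know how often a given indecomposable $M$ occurs. Symonds \cite{Sy} assembled these multiplicities into a finite graded $k[V]^G$-module $\Hom^{\oplus}_{kG}(M,k[V])$, which consists of the homomorphisms $M \to k[V]$ modulo those that are not split injective.

Let $P$ be a vertex of $M$ and let the $kP$-module $W$ be a source. Write $I$ for the inertia group of $W$, its stabiliser up to isomorphism in $N_G(P)$, and $I_p$ for a Sylow $p$-subgroup of $I$. Our purpose is to give a simpler proof of the main theorem of \cite{Sy}.

\begin{theorem}[Symonds; cf.\ Theorem~\ref{t:main}]
\label{t:intro}
If $\Hom^{\oplus}_{kG}(M,k[V])$ is not zero, then
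\[
\dim \Hom^{\oplus}_{kG}(M,k[V]) \leq \dim_k V^P
\]
and
\[
\depth \Hom^{\oplus}_{kG}(M,k[V]) \geq \dim_k V^{I_p}.
\]
\end{theorem}

The bound on the depth is the harder part. The proof in \cite{Sy} goes from $G$ to $N_G(P)$ by the functorial Green correspondence and from there to $I$ by Clifford theory. It then reaches $I_p$ by means of an almost split sequence and applies a decomposition of $k[V]$ from \cite{Sy-Cech}. Functors are compared on finite dimensional modules and extended by filtered colimits, with the help of pure-injectivity. Projective modules require a separate argument, based on depth estimates for covariants and Tate cohomology.

We go from $G$ to $I$ in one step. One application of the Mackey formula shows that every $kI$-homomorphism between $M$ and another $kG$-module can be turned into a $kG$-homomorphism without changing its effect on the summands isomorphic to $W$. Consequently $\Hom^{\oplus}_{kG}(M,X)$ is a functor of the $kI$-module $X$. For this functor we can replace $k[V]$ by the module induced from $I_p$, on which division by norms provides a regular sequence. None of the results in the previous paragraph is used, and there is no division into cases. The Mackey calculation is essentially due to Puig and division by norms is well known; we give references, as well as proofs, where they appear.

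Our lemma for the bound on the dimension also yields the second theorem in the introduction of \cite{Sy}. It concerns two quotients of a ring of invariants $S^G$, namely $S^{\oplus G}=\Hom^{\oplus}_{kG}(k,S)$ and $S^{[G]}=S^G/\sum_{p \mid [G:L]} \tr^G_L S^L$.

\begin{theorem}[Symonds; cf.\ Theorem~\ref{t:triv}]
If $G$ acts on a commutative $k$-algebra $S$, then $\Spec (S)^{G_p}/N_G(G_p)$ is homeomorphic to the spectrum of $S^{\oplus G}$ and to that of $S^{[G]}$.
\end{theorem}

Section~\ref{s:notation} lists the standard facts that we assume and defines the functors. Section~\ref{s:fix} bounds the dimension and Sections~\ref{s:depth} and~\ref{s:sum} bound the depth. Section~\ref{s:triv}, on the second theorem, plays no part in the proof of the first.

\section{Notation}
\label{s:notation}

The field $k$ is arbitrary; if $p=0$, then a $p$-subgroup means the trivial subgroup. Groups are finite and $H_p$ stands for a Sylow $p$-subgroup of $H$. Indecomposable modules are taken to be finite dimensional, so their endomorphism rings are local. Other modules may be infinite dimensional.

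For $L \leq H$ and a $kL$-homomorphism $a$ between $kH$-modules, put ${}^g a=gag^{-1}$ and $\tr^H_L a=\sum_{g \in H/L} {}^g a$. Then $b(\tr^H_L a)c=\tr^H_L(bac)$ whenever $b$ and $c$ are $kH$-homomorphisms.

We assume the following facts about an indecomposable $kG$-module $M$ with vertex $P$ and source $W$ \cite[\S3.6, \S3.10]{Benson}.
\begin{itemize}
\item[(V1)] (Higman's criterion.) We have $\Id_M \in \tr^G_L \End_{kL}(M)$ if and only if $L$ contains a conjugate of $P$.
\item[(V2)] The $kP$-module $W$ is indecomposable with vertex $P$. It is a summand of $M\!\downarrow_P$, and $M$ is a summand of $W\!\uparrow^G$.
\end{itemize}

Let $A$ be a commutative Noetherian graded $k$-algebra with $A_0=k$. The depth of a finite graded $A$-module $Z \neq 0$ is the greatest length of a $Z$-regular sequence in $A_{>0}$, and it equals the least $i$ with $H^i_{A_{>0}}(Z) \neq 0$ \cite[6.2.7]{BS}. It therefore does not decrease on passing to a non-zero summand, and it is unchanged if $A$ is replaced by a graded subalgebra over which it is finite \cite[4.2.1]{BS}. By Noether's theorem, $k[V]^G$ is Noetherian and $k[V]$ is finite over it.

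Given a finite dimensional $kH$-module $N$ and a $k$-subspace $\mathfrak n \leq \End_{kH}(N)$, define, for each $kH$-module $X$,
\begin{align*}
J_{\mathfrak n}(X)&=\{ f \in \Hom_{kH}(N,X) \mid hf \in \mathfrak n \text{ for all } h \in \Hom_{kH}(X,N)\},\\
F_{\mathfrak n}(X)&=\Hom_{kH}(N,X)/J_{\mathfrak n}(X).
\end{align*}
If $N$ is indecomposable and $\mathfrak n=\rad \End_{kH}(N)$, then $J_{\mathfrak n}(X)$ consists of the maps that are not split injective, so $F_{\mathfrak n}=\Hom^{\oplus}_{kH}(N,-)$.

Each $F_{\mathfrak n}$ is a $k$-linear functor. It commutes with direct sums, because a map from $N$ to a direct sum has only finitely many non-zero components and lies in $J_{\mathfrak n}$ exactly when they all do. In particular, $F_{\mathfrak n}(A \otimes_k U) \cong A \otimes_k F_{\mathfrak n}(U)$ as $A$-modules for any $kH$-module $U$, where $H$ acts trivially on $A$. If $X$ is a finite graded $AH$-module, then $F_{\mathfrak n}(X)$ is a graded subquotient of $\Hom_k(N,X)$, hence finite over $A$.

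\begin{lemma}
\label{l:zero}
Let $N$ be an indecomposable $kH$-module. A $kH$-homomorphism $a \colon X \to X'$ induces $0$ on $\Hom^{\oplus}_{kH}(N,-)$ in each of the following cases:
\begin{enumerate}
\item $a=\tr^H_L b$, where $L$ contains no vertex of $N$;
\item $a$ factors through an indecomposable module not isomorphic to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise $haf=\Id_N$ for some $kH$-homomorphisms $f$ and $h$. In case (1) this gives $\Id_N=\tr^H_L(hbf)$, contrary to (V1). In case (2) it makes $N$ a summand of the other indecomposable module.
\end{proof}

\section{Fixed Points}
\label{s:fix}

The link between transfers and fixed points goes back to Feshbach and to Fleischmann \cite{Fl}, and the lemma below is contained in \cite[3.1]{Sy}. We derive it from the linear independence of characters, as in Galois theory.

Let $G$ act on a commutative $k$-algebra $S$ and put $R=S^G$, so that $S$ is integral over $R$. For $P \leq G$, let $\mathfrak a_P$ be the ideal of $S$ generated by the $(g-1)s$ with $g \in P$ and $s \in S$, and write $\Spec(S)^P=\Spec(S/\mathfrak a_P)$. Let $T_P$ be the sum of the ideals $\tr^G_L S^L$ of $R$, taken over the subgroups $L$ that contain no conjugate of $P$.

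A prime $\mathfrak q$ of $S$ determines a subgroup $G_{\mathfrak q}=\{g \in G \mid (g-1)S \subseteq \mathfrak q\}$. Clearly $G_{g\mathfrak q}=gG_{\mathfrak q}g^{-1}$, and $\mathfrak a_P \subseteq \mathfrak q$ if and only if $P \leq G_{\mathfrak q}$.

\begin{lemma}
\label{l:fix}
Any prime of $R$ that contains $T_P$ also contains $R \cap \mathfrak a_P$.
\end{lemma}

\begin{proof}
Write the prime as $R \cap \mathfrak q$ with $\mathfrak q \in \Spec(S)$. Put $K=G_{\mathfrak q}$ and let $\chi$ be the natural map from $S$ to the field of fractions of $S/\mathfrak q$.

Suppose that $\chi \circ g$ agrees with $\chi$ on $S^K$. For $s \in S$, apply both maps to the coefficients of $\prod_{\sigma \in K}(t-\sigma s) \in S^K[t]$ to obtain
\[
\prod_{\sigma \in K}\bigl(t-\chi(g\sigma s)\bigr)=\bigl(t-\chi(s)\bigr)^{|K|}.
\]
Thus $\chi(gs)=\chi(s)$ for all $s$, that is, $g \in K$.

It follows that $\chi$ occurs exactly once in the sum $\chi \circ \tr^G_K=\sum_{g \in G/K} \chi \circ g$ of ring homomorphisms on $S^K$. Distinct homomorphisms to a field are linearly independent, so the sum is not zero, and $\tr^G_K S^K \not\subseteq \mathfrak q$. Since $T_P \subseteq \mathfrak q$, the group $K$ must contain a conjugate of $P$. Hence some conjugate $g\mathfrak q$ contains $\mathfrak a_P$, and $R \cap g\mathfrak q=R \cap \mathfrak q$.
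\end{proof}

\begin{proposition}
\label{p:dim}
If $M$ is an indecomposable $kG$-module with vertex $P$, then $T_P$ annihilates $\Hom^{\oplus}_{kG}(M,S)$ and this module has dimension at most $\dim \Spec(S)^P$. For $S=k[V]$ the bound is $\dim_k V^P$.
\end{proposition}

\begin{proof}
Multiplication by $\tr^G_L s$ on $S$ is the transfer of multiplication by $s$, so the first claim follows from Lemma~\ref{l:zero}(1). By Lemma~\ref{l:fix} and integrality,
\[
\dim R/T_P \leq \dim R/(R \cap \mathfrak a_P)=\dim S/\mathfrak a_P.
\]
When $S=k[V]$, the linear forms $(g-1)x$ with $g \in P$ and $x \in V^*$ span the annihilator of $V^P$, so $S/\mathfrak a_P=k[V^P]$.
\end{proof}

\section{Depth}
\label{s:depth}

In this section $S=k[V]$. The next lemma is the familiar device of dividing by norms, which Elmer and Sezer \cite{ES}, for example, apply to quotients by transfer ideals. It takes the place of the finer decomposition in \cite[4.2]{Sy-Cech}.

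\begin{lemma}
\label{l:norm}
Let $Q \leq G$ and $m=\dim_k V^Q$. There are algebraically independent homogeneous elements $y_1,\ldots,y_m \in S^Q$ and a $kQ$-submodule $U \leq S$ such that multiplication $k[y_1,\ldots,y_m] \otimes_k U \to S$ is an isomorphism.
\end{lemma}

\begin{proof}
Extend a basis of $V^Q$ to one of $V$ and let $x_1,\ldots,x_n$ be the dual basis. The subalgebra $B=k[x_{m+1},\ldots,x_n]=k[V/V^Q]$ is stable under $Q$. For $g \in Q$, the linear form $gx_i-x_i$ vanishes on $V^Q$, so it lies in $B$. Hence the space $U$ of polynomials of degree less than $|Q|$ in each of $x_1,\ldots,x_m$ is stable under $Q$.

For $i \leq m$, the norm $y_i=\prod_{g \in Q} gx_i$ is monic of degree $|Q|$ in $B[x_i]$. The elements $y_i^a x_i^b$ with $a \geq 0$ and $0 \leq b<|Q|$ therefore form a $B$-basis of $B[x_i]$. Now take the tensor product over $B$ for $i=1,\ldots,m$.
\end{proof}

\begin{proposition}
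\label{p:depth}
Let $H \leq G$ and let $F=F_{\mathfrak n}$ be any of the functors on $kH$-modules defined in Section~\ref{s:notation}. If $F(S) \neq 0$, then its depth over $S^G$ is at least $\dim_k V^{H_p}$.
\end{proposition}

\begin{proof}
Put $Q=H_p$ and $X=kH \otimes_{kQ} S$, a finite graded $S^QH$-module with $S^Q$ acting on the second factor. The $S^GH$-homomorphisms
\[
S \to X, \quad s \mapsto \sum_{g \in H/Q} g \otimes g^{-1}s, \qquad\qquad X \to S, \quad g \otimes s \mapsto gs,
\]
have composite $|H:Q|\Id_S$, which is invertible. Thus $F(S)$ is an $S^G$-summand of $F(X)$.

By Lemma~\ref{l:norm}, $X \cong k[y_1,\ldots,y_m] \otimes_k (U\!\uparrow^H)$, so $F(X)$ is free over $k[y_1,\ldots,y_m]$. Hence $F(X)$ has depth at least $m=\dim_k V^Q$ over $S^Q$, and so also over $S^G$. The same then holds for its summand $F(S)$.
\end{proof}

\section{Summands}
\label{s:sum}

\begin{theorem}
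\label{t:main}
Let $M$ be an indecomposable $kG$-module with vertex $P$ and source $W$, and let $I$ be the inertia group of $W$ in $N_G(P)$. For any finite dimensional $kG$-module $V$ such that $Z=\Hom^{\oplus}_{kG}(M,k[V])$ is not zero,
\[
\dim_k V^{I_p} \leq \depth Z \leq \dim Z \leq \dim_k V^P.
\]
In particular, $Z$ is Cohen-Macaulay when $I_p=P$.
\end{theorem}

The last inequality is Proposition~\ref{p:dim} and the middle one always holds. For the first, we show that $\Hom^{\oplus}_{kG}(M,-)$ is one of the functors $F_{\mathfrak n}$ for the group $I$.

Call two $kP$-homomorphisms $a,b \colon X \to X'$ \emph{congruent}, written $a \equiv b$, if they induce the same map on $\Hom^{\oplus}_{kP}(W,-)$. Congruence respects linear combinations and composition. Since $W$ is a summand of $M\!\downarrow_P$, we have $\Id_M \not\equiv 0$.

The following lemma is a version of the transfer formula that underlies the Puig correspondence; see \cite{Puig} and \cite[\S14, \S19]{Th}.

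\begin{lemma}
\label{l:mackey}
If $X$ and $X'$ are $kG$-modules and $a \colon X \to X'$ is a $kP$-homomorphism that factors through $W$, then $\tr^G_P a \equiv \tr^I_P a$.
\end{lemma}

\begin{proof}
In the Mackey formula
\[
\tr^G_P a=\sum_{g \in P \backslash G/P} \tr^P_{P \cap {}^g\!P}({}^g a),
\]
the terms with $g \in I$ add up to $\tr^I_P a$. If $g \notin N_G(P)$, then $P \cap {}^g\!P$ is a proper subgroup of $P$, the vertex of $W$. If $g \in N_G(P) \smallsetminus I$, then the term is ${}^g a$, which factors through ${}^gW \not\cong W$. In both cases the term is congruent to $0$, by Lemma~\ref{l:zero}.
\end{proof}

\begin{lemma}
\label{l:lift}
For any $kG$-module $X$, every $kI$-homomorphism $f \colon M \to X$ or $h \colon X \to M$ is congruent to a $kG$-homomorphism.
\end{lemma}

\begin{proof}
By (V2), $\Id_M$ factors as $M \to W\!\uparrow^G \to M$. By Frobenius reciprocity, the two maps have the form $z \mapsto \sum_{g \in G/P} g \otimes v(g^{-1}z)$ and $g \otimes w \mapsto gu(w)$, for $kP$-homomorphisms $v \colon M \to W$ and $u \colon W \to M$. Thus $\Id_M=\tr^G_P e$, where $e=uv$ factors through $W$. Applying Lemma~\ref{l:mackey} to $e$ and to $fe$, we find that
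\[
f=f \tr^G_P e \equiv f \tr^I_P e=\tr^I_P(fe) \equiv \tr^G_P(fe).
\]
In the same way, $h \equiv \tr^G_P(eh)$.
\end{proof}

Let $\mathfrak n \leq \End_{kI}(M)$ be the subspace of those maps that are congruent to an element of $\rad \End_{kG}(M)$. No automorphism of $M$ is congruent to $0$, and $\End_{kG}(M)$ is local, so
\begin{equation}
\label{e:n}
\mathfrak n \cap \End_{kG}(M)=\rad \End_{kG}(M).
\end{equation}
The next result is our substitute for \cite[6.3]{Sy}. For earlier work on how functors of this kind are related to subgroups, see Green \cite{Green} and Uno \cite{Uno}.

\begin{proposition}
\label{p:inertia}
For any $kG$-module $X$, the inclusion of $\Hom_{kG}(M,X)$ in $\Hom_{kI}(M,X)$ induces a natural isomorphism
\[
\Hom^{\oplus}_{kG}(M,X) \cong F_{\mathfrak n}(X\!\downarrow_I).
\]
\end{proposition}

\begin{proof}
Maps congruent to $0$ lie in $J_{\mathfrak n}$, so $\Hom_{kG}(M,X) \to F_{\mathfrak n}(X\!\downarrow_I)$ is surjective, by Lemma~\ref{l:lift}. A $kG$-homomorphism $f$ is in the kernel when $hf \in \mathfrak n$ for all $h \in \Hom_{kI}(X,M)$. By Lemma~\ref{l:lift} again, it is enough to test this on $h \in \Hom_{kG}(X,M)$. By \eqref{e:n}, the condition then says precisely that $f$ is not split injective.
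\end{proof}

For $X=k[V]$ this isomorphism is $k[V]^G$-linear and preserves degrees. Proposition~\ref{p:depth} with $H=I$ now gives $\depth Z \geq \dim_k V^{I_p}$, which completes the proof of Theorem~\ref{t:main}.

\begin{example}
If $M$ is projective, then $P=1$, $W=k$ and $I=G$. Congruence is equality, and the bound on the depth is just Proposition~\ref{p:depth}. Already in this case $I_p$ cannot be replaced by $P$: for $p=|G|=2$, $M=kG$ and $V=kG \oplus kG$, the module $Z$ has dimension $4$ and depth $3$ \cite[\S9]{Sy}.
\end{example}

\section{Trivial Summands}
\label{s:triv}

We return to the general algebra $S$ and the notation of Section~\ref{s:fix}. Recall that the primes of $S$ over a given prime of $R$ form a single $G$-orbit \cite[V, \S2.2]{Bou}.

\begin{theorem}
\label{t:triv}
Let $P=G_p$. Each of the rings $S^{\oplus G}$ and $S^{[G]}$ has dimension $\dim \Spec(S)^P$ and spectrum homeomorphic to $\Spec(S)^P/N_G(P)$.
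\end{theorem}

\begin{proof}
We have $S^{[G]}=R/T_P$ and $S^{\oplus G}=R/J$, where $J$ is the ideal of invariants killed by every $G$-invariant linear form on $S$. The trivial module has vertex $P$, so $T_P \subseteq J$ by Proposition~\ref{p:dim}. If $r \in R \smallsetminus \mathfrak a_P$, choose a linear form $\lambda$ on $S$ with $\lambda(\mathfrak a_P)=0$ and $\lambda(r)=1$. It is $P$-invariant and $(\tr^G_P \lambda)(r)=|G:P| \neq 0$, so $r \notin J$. Thus $T_P \subseteq J \subseteq R \cap \mathfrak a_P$, and these three ideals have the same radical, by Lemma~\ref{l:fix}.

The extension $R/(R \cap \mathfrak a_P) \subseteq S/\mathfrak a_P$ is integral, so it preserves dimension and induces a closed continuous surjection on spectra. It remains to see that the fibres are the orbits of $N_G(P)$, which certainly preserves them. If $\mathfrak q$ and $g\mathfrak q$ both lie in $\Spec(S)^P$, then $P$ and $g^{-1}Pg$ are Sylow $p$-subgroups of $G_{\mathfrak q}$. Hence $g\sigma \in N_G(P)$ for some $\sigma \in G_{\mathfrak q}$, and $g\sigma\mathfrak q=g\mathfrak q$.
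\end{proof}

\end{document}
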